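# The optimal competitive ratio for searching over 1.5D terrains

Claude

*Autonomous unpublished manuscript*

**Abstract.** A searcher flies over a 1.5D terrain until it sees an unknown target on the surface. The optimal deterministic competitive ratio was known to lie between 9.06357 and 9.12725. We determine it. It is a constant $c^*\approx 9.115$, defined by an explicit differential equation with boundary conditions, and it is attained by a self-similar zigzag with one curved arc on each leg. The same constant is optimal for searching for a ray in the half-plane.

## 1. Introduction

A *terrain* is a continuous piecewise linear function $T:\mathbb R\to\mathbb R$ with locally finitely many vertices and $T(0)=0$. A *path* is a 1-Lipschitz map $\gamma=(x,y):[0,\infty)\to\mathbb R^2$ with $\gamma(0)=0$. The searcher follows a path on or above $T$. It sees a target on $T$ if the segment joining them does not pass below $T$.

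Let OPT be the least time needed to see the target when its position is known. A strategy is *$C$-competitive* if it sees every target with $\mathrm{OPT}\ge1$ by time $C\cdot\mathrm{OPT}$. All strategies are deterministic.

**Previous results.** De Berg, van Beusekom, van Mulken, Verbeek and Wulms [1] introduced the problem. They proved a lower bound of $\sqrt{82}\approx9.055$ and an upper bound of $3\sqrt{19/2}\approx9.247$. The best bounds known to us are **9.06357** and **9.12725**, due to Langetepe and Gans [2]. They proved the same bounds for *ray search in the half-plane*. There, a searcher in the upper half-plane must hit an unknown ray that starts on the $x$-axis and is vertical or leans towards the origin. We close the gap for both problems.

**Theorem 1.** Let $c^*$ be the least value of $C$ among the solutions of the system (E1)–(E5) in Section 6.

1. There is a strategy that is $c^*$-competitive on every terrain. It needs no advance knowledge of the terrain.
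2. There is a terrain on which no strategy has ratio less than $c^*$, even if the terrain is known and an additive constant is allowed.
3. The optimal ratio for ray search in the half-plane is also $c^*$.
4. $9.11473\le c^*\le 9.11505$.

We do not have a closed form for $c^*$. All numerical steps below are evaluations of elementary functions that can be checked with a calculator.

**Ideas taken from earlier work.** Climbing zigzags come from [1]. The half-plane viewpoint, the simulation of rays by small terrain features, and the idea that terrain only helps a suitable zigzag come from [2]. The recurrence in Section 4.2 is the classical one for linear search [3, 4]. Curves along which the ratio stays constant appear in [5]. Temerev [6] uses support functions and a potential argument, different from ours, for shoreline search in the whole plane.

## 2. Reduction to half-planes

For $|\beta|\le\pi/2$ put
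$$u_\beta=(\sin\beta,\cos\beta),\qquad h_t(\beta)=\max_{s\le t}\langle\gamma(s),u_\beta\rangle .$$
A path is *$C$-good* if $h_t(\beta)\ge t/C$ for all $t$ and all $|\beta|\le\pi/2$. It is *eventually $C$-good* if this holds for all $t$ beyond a threshold independent of $\beta$.

**Lemma 2.** If the origin does not see the target, there are $\beta$ and $d>0$ such that every path above $T$ first sees the target exactly when it first reaches the half-plane $\langle p,u_\beta\rangle\ge d$.

*Proof.* Say the target has abscissa $a>0$. Among the lines through it that lie on or above $T$ over $[0,a]$, let $L$ be the lowest at $x=0$. Then $L(0)>0$, and $L$ touches $T$ at some $w\in(0,a)$. Let $w'=\sup\{x<0:T(x)\ge L(x)\}$, possibly $-\infty$.

Until a path meets $L$, its abscissa stays in $(w',w)$, and the terrain at $w$ hides the target. When it first meets $L$ it sees the target, because $T\le L$ between $w'$ and $a$. ∎

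**Lemma 3.** There is a terrain with the following property. If a path sees every target with $\mathrm{OPT}\ge1$ by time $C\cdot\mathrm{OPT}+O(1)$, then it is eventually $C'$-good for every $C'>C$. The same implication holds for ray search.

*Proof.* Let $(\beta_j)_{j\ge0}$ be dense in $(0,\pi/2)$. Start from flat ground. For each integer $a=2^j(2i+1)>0$, dig V-shaped pits of width $1/2$ whose rims nearer the origin are at $\pm a$ and whose near walls have inclination $\beta_j$.

Targets at the bottoms correspond to the half-planes $\langle p,u_{\pm\beta_j}\rangle\ge a\sin\beta_j$, with $\mathrm{OPT}=a\sin\beta_j$. These half-planes also arise in ray search. Hence $h_t(\pm\beta_j)\ge t/C-O_j(1)$. The claim follows because $h_t(\beta)/t$ is 1-Lipschitz in $\beta$. ∎

## 3. Zigzags and upper bounds

Let $I=[1.97,\,2.005]$. For $q\in I$ and $\eta\in[0.5,0.52]$ put
$$A=(1,\eta),\qquad P=(-q,q\eta),\qquad P'=(q^2,q^2\eta).$$
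A *leg* from $P$ to $P'$ has two parts:

- the graph of a concave function with slopes in $[0.1,0.17]$, linear for $x\ge0$, from $P$ to a point $V$ with abscissa 1;
- the segment $VP'$, whose slope must lie in $[0,7/24]$.

The images of a leg under all integer powers of $(x,y)\mapsto q(-x,y)$ form a *zigzag*, which we traverse at unit speed. It lies in the cone $y\ge|x|/2$. It visits $A,P,P'$ at times $\tau/q,\tau,q\tau$, where $(q-1)\tau$ is the length of the leg.

Write
$$H(\beta)=\langle A,u_\beta\rangle,\qquad \omega=\arctan\eta,\qquad f(\beta)=H'(\beta)=|A|\cos(\beta+\omega).$$
The line $AP$ has slope $-g$, where $g=\eta(q-1)/(q+1)\in[0.163,0.174]$. Let $\beta_0=\arctan g$. For $\beta\in[\beta_0,\pi/2]$, let $b(\beta)$ be the time at which the part $PV$ meets the line $\langle p,u_\beta\rangle=H(\beta)$.

**Lemma 4.** Let $C\ge9$. If $F(\beta):=CH(\beta)-b(\beta)\ge0$ on $[\beta_0,\pi/2]$, then the zigzag is $C$-good.

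*Proof.* Let $\beta\ge\beta_0$. For $\tau/q\le t\le b(\beta)$, the point $A$ gives $h_t(\beta)\ge t/C$. From time $b(\beta)$ to $q\tau$, the quantity $\langle\gamma(t),u_\beta\rangle$ grows at rate at least $\sin0.16>1/C$. By self-similarity this settles all $t$ and all $|\beta|\ge\beta_0$. It also shows that $\langle\gamma(t),u_{\beta_0}\rangle\ge t/C$ on the whole leg.

The function $\langle\gamma(t),u_{-\beta_0}\rangle-t/C$ is concave on $PV$ and linear on $VP'$. It is nonnegative at $P$ and $P'$, since $\langle P,u_{\beta_0}\rangle\ge\tau/C$. It is nonnegative at $V$, since $V$ has height at least $1.28$ and is reached by time $C$.

So the current point suffices for both $\pm\beta_0$, and hence for all directions between them. ∎

Suppose $\gamma(b(\beta))$ lies on a straight piece of slope $m=\tan a$. Then
$$b(\beta)=t^\circ-\frac{D}{\tan\beta+m}.\tag{1}$$
Here the extended piece would reach $x=1$ at time $t^\circ$ and height $\eta+D\cos a$. Thus $F'$ has the sign of $Cf(\beta)\sin^2(\beta+a)-D\cos^2a$. The first term is log-concave for $0<\beta<\pi/2-\omega$ and nonpositive afterwards. Therefore:

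> **(S)** With $b$ given by (1) on $(0,\pi/2)$, the function $F$ first decreases, then increases, then decreases. Some phases may be empty.

**Lemma 5.** There is a $9.11505$-good zigzag.

*Proof.* Take $q=1.99$ and $\eta=0.5116$. From $P$, use slope $0.163$ for horizontal distance $0.35$, and then slope $0.1115$ until $V$. The segment $VP'$ has slope $0.2217\ldots$, and $\tau=6.104044\ldots$. With $C=9.11505$ and $\sigma=\tan\beta$, the two pieces of $PV$ have the following rounded data.

| $m$ | $t^\circ$ | $D$ | test point $\sigma$ | $F$ | $dF/d\sigma$ |
|---|---|---|---|---|---|
| 0.163 | 9.133505 | 1.006970 | 0.198 | 0.00075 | 0.006 |
| 0.1115 | 9.115023 | 0.863210 | 0.229 | 0.00037 | 0.008 |

Within $0.01$ of each test point,
$$\frac{d^2F}{d\sigma^2}\ge\frac{2D}{(\sigma+m)^3}-C(\eta+3\sigma)>25 .$$
So each of the two functions has its local minimum there, with value above $0.0003$. Also $F(\pi/2)=C-9.115023\ldots>0$. By (S), $F>0$ on the second piece, including its junction with the first. Then (S) gives $F>0$ on the first piece. Apply Lemma 4. ∎

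**Lemma 6.** A $C$-good zigzag yields a $C$-competitive strategy on every terrain, with no advance knowledge of the terrain.

*Proof.* Let $\gamma=(x,y)$ be the zigzag, and choose $0<t_0\le1$ with $x(t_0)=0$. The searcher $\Gamma=(X,Y)$ flies vertically to $\gamma(t_0)$ by time $t_0$. During each later excursion of $\gamma$ to the right of the $y$-axis, it acts as follows. Excursions to the left are symmetric.

- While $\gamma$ moves outwards, $\Gamma$ copies the velocity of $\gamma$. Whenever that would enter the ground, it climbs outwards along the terrain at unit speed instead.
- After $\gamma$ turns, $\Gamma$ flies straight up at unit speed until $X=x$. It then copies the velocity of $\gamma$ again.

The return is unobstructed because $Y$ never decreases. We have $X\le x$ during the excursion and $X=0$ at its end.

Let $n=(3/5,4/5)$ and $\bar n=(-3/5,4/5)$. The slope bound $7/24$ gives $\langle\gamma',n\rangle\le4/5$. Replacing $\gamma'$ by a steeper outward unit vector, or by $(0,1)$, therefore does not decrease its inner product with $n$. Using also $X\le x$, induction over the excursions gives
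$$\langle\Gamma(t)-\gamma(t),u\rangle\ge0\quad\text{for all }t\ge t_0\text{ and all }u\text{ between }\bar n\text{ and }n.\tag{2}$$

Let $R=\mathrm{OPT}\ge1$, let $z$ be the endpoint of an optimal path, and let $u$ be the normal from Lemma 2. We need a time $t\le CR$ with $\langle\Gamma(t),u\rangle\ge\langle z,u\rangle$.

If $u$ lies between $\bar n$ and $n$, choose $t\le CR$ with $\langle\gamma(t),u\rangle\ge R$. Then $t\ge t_0$, and (2) applies.

Otherwise, by symmetry, $u$ is a nonnegative combination of $n$ and $(1,0)$. Let $t\le CR$ be the first time with $x(t)=R$. The cone condition gives
$$\langle\Gamma(t),n\rangle\ge\langle\gamma(t),n\rangle\ge x(t)=R\ge\langle z,n\rangle .$$
It remains to show that $X(t)\ge z_x$. If $\Gamma$ has not yet followed the terrain in this excursion, then $X(t)=R$ and we are done.

Otherwise let $s\le t$ be the last time it did so, and put $W=\Gamma(s)$. Then $X(t)=W_x+R-x(s)\ge W_x$, and $|W|\ge\langle W,n\rangle\ge x(s)$. If $z_x>W_x$, the optimal path passes over $W$, so $R\ge|W|+z_x-W_x$. Hence $z_x\le X(t)$. ∎

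## 4. Lower bounds for arbitrary paths

### 4.1 Certificates

Let $q\in[11/6,11/5]$, $\kappa=1/q$ and $0<C\le9.125$. A *$(q,C)$-certificate* consists of:

- two vectors $p_i=(c_i,s_i)$, $i=0,1$, of norm at most 1;
- a finite positive measure $\mu$ on an interval $[\beta_1,\beta_2]\subset(0,\pi/2)$, possibly a single point;
- a continuous function $\lambda$ on that interval.

For an initial segment $U$ of the interval, put
$$w(U)=1-\mu(U),\qquad p(U)=p_1-C\int_U\lambda u_\beta\,d\mu .$$
Write $w_2$ and $p_2=(c_2,s_2)$ for their values on the whole interval. Also put
$$m_i=\frac{s_i}{c_i},\quad \Delta=s_0-s_1,\quad E=C\int(1-\lambda)u_\beta\,d\mu,\quad J=q(c_0+c_1)-E_x .$$
We require:

- **(C1)** $|p(U)|\le w(U)$ for every initial segment $U$, and $w_2>\kappa$.
- **(C2)** $s_2=\kappa s_0$ and $\kappa E_y=\Delta$.
- **(C3)** $J+c_2-\kappa c_0\ge C(w_2-\kappa)$.
- **(C4)** $c_0\ge0.975$, $c_1\ge0.985$, $0\le m_1\le0.17$, $m_0\le0.225$, $\Delta\le\min(0.06,\,m_0-m_1)$, and $0.19\le\tan\beta_1\le\tan\beta_2\le0.25$.
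- **(C5)** For some $\lambda_0\in[0.29,0.31]$ we have $\lambda_0\le\lambda\le1$ and
$$\tan\beta_1\ge m_1+\max\{0.53\Delta,\ \zeta_0(m_0-m_1)\},\qquad \zeta_0=\frac{0.631-\lambda_0}{0.651}.$$

The measure $\mu$ acts as a Lagrange multiplier for the oblique half-planes. Conditions (C1)–(C3) are the dual constraints for zigzags. Conditions (C4) and (C5) let us handle all other paths.

**Proposition 7.** Suppose a path is eventually $C'$-good, with $C'\le9.12$. Then there is $q\in[11/6,11/5]$ such that every $(q,C)$-certificate has $C\le C'$.

The rest of this section proves the proposition. Replacing $y(t)$ by its total variation preserves the speed and does not decrease any $h_t(\beta)$. So assume that $y$ is nondecreasing.

### 4.2 Turning points

Call $h_t(\pm\pi/2)$ the right and left *records*. Choose a large time $v_0$ at which the searcher stands at one of its records. Call that side "side 1", and number the sides alternately.

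Given $v_{n-1}$, let $v_n$ be the last time at which the record on side $n+1$ still has its value from time $v_{n-1}$. Let $x_n$ be the record on side $n$ at time $v_n$. It is attained at some time $t_n\in[v_{n-1},v_n]$, at height $y_n$. For $n\ge2$, the searcher at time $v_n$ is on side $n+1$ at horizontal distance $x_{n-1}$, and
$$v_n\le C'x_{n-1}.\tag{3}$$

Put $X_n=x_1+\dots+x_n$. The horizontal distance travelled by time $v_n$ is at least $2X_n+x_{n-1}$. Since $y(v_n)\ge v_n/C'$, it is at most
$$v_n\sqrt{1-C'^{-2}}\le9.066\,x_{n-1}.$$
Hence $X_n\le4.033\,x_{n-1}$, and $r_n=X_n/X_{n-1}>1$ satisfies $r_n\le4.033\,(1-1/r_{n-1})$.

The increasing map $r\mapsto4.033(1-1/r)$ has two fixed points $r_-<r_+$, both in $(11/6,11/5)$. It lies below the identity outside $[r_-,r_+]$. A term below $r_-$ would force a later term below 1, and we also get $\limsup r_n\le r_+$.

So for large $n$, both $r_n$ and $X_n/x_n$ lie in $[11/6,11/5]$. Since $x_n\le4.033x_{n-1}-X_{n-1}$ and $t_n\ge2X_n-x_n$, we obtain
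$$x_{n-1}\ge\tfrac5{11}x_n,\qquad t_{n+1}\ge t_n+x_n+x_{n+1}\ge\tfrac{11}3x_n+x_{n+1}.\tag{4}$$

Set $q=\limsup x_n^{1/n}\in[11/6,11/5]$. Suppose, for a contradiction, that there is a $(q,C)$-certificate with $C>C'$. From now on $n$ is large.

### 4.3 A potential

For each $n$, reflect the picture so that side $n$ is the left. For $\beta\in[0,\pi/2]$, let $b_n(\beta)$ be the first $t\ge t_n$ with $\langle\gamma(t),u_\beta\rangle\ge h_{t_n}(\beta)$, and let $B_n(\beta)=\gamma(b_n(\beta))$. Then $b_n(\beta)\le v_n$, and
$$\langle B_n(\beta),u_\beta\rangle=h_{t_n}(\beta)=h_{b_n(\beta)}(\beta)\ge b_n(\beta)/C.\tag{5}$$

The function $b_n$ is nondecreasing. Indeed, $B_n(\beta)$ dominates $\gamma([0,t_n])$ in the directions $u_\beta$ and $u_0$, and hence in every direction between them.

Define
$$D_n=\int\bigl(b_n-C\lambda\langle B_n,u_\beta\rangle\bigr)d\mu,\qquad \Phi_n=D_n-t_n+c_0x_n+s_0y_n+Jx_{n-1}.$$
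By (3), $|\Phi_n|=O(x_{n-1})$.

For $t\in[t_n,v_n)$, let $w(t)$ and $p(t)$ be the values of $w$ and $p$ on $\{\beta:b_n(\beta)\le t\}$. For $t\in[v_n,t_{n+1}]$, let $w(t)=\kappa$ and $p(t)=\kappa p_0$. Put
$$e(t)=w(t)-\langle p(t),\gamma'(t)\rangle\ge0,\qquad \Omega_n=\int_{t_n}^{t_{n+1}}e(t)\,dt .$$
Fubini's theorem and $s_2=\kappa s_0$ give
$$\begin{aligned}\Omega_n={}&D_n+(w_2-\kappa)v_n-t_n+\kappa t_{n+1}-(c_2-\kappa c_0)x_{n-1}\\&-c_1x_n+s_1y_n-\kappa(c_0x_{n+1}+s_0y_{n+1}).\end{aligned}$$
With $\kappa E_y=\Delta$, this rearranges to
$$\begin{aligned}\Phi_n-\kappa\Phi_{n+1}={}&\bigl[\Omega_n-\kappa(D_{n+1}-E_xx_n-E_yy_n)\bigr]\\&+\bigl[(J+c_2-\kappa c_0)x_{n-1}-(w_2-\kappa)v_n\bigr].\end{aligned}\tag{6}$$

### 4.4 The key inequality

An arbitrary path may attain its oblique records far from its turning points. We show that any gain from doing so is paid for by $\Omega_n$.

**Lemma 8.** $\Omega_n\ge\kappa(D_{n+1}-E_xx_n-E_yy_n)$.

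*Proof.* Keep side $n$ on the left, so that $b_{n+1}$ and $B_{n+1}$ refer to the directions $u_{-\beta}$. Let $v'\ge v_n$ be the last time in $[t_n,t_{n+1}]$ with $x=x_{n-1}$. Then $x\ge x_{n-1}$ on $[v',t_{n+1}]$.

**Step 1: vector fields that $\Omega_n$ pays for.** Call a field $Z(t)=\varepsilon(t)(-m(t),1)$ *admissible* if $0\le\varepsilon\le0.06$ and, wherever $\varepsilon>0$,
$$m_1+0.53\varepsilon\le m\le0.25\ \text{ for }t<v',\qquad m=m_0+1.24\varepsilon\ \text{ for }t>v'.$$
We claim that every admissible field satisfies
$$\Omega_n\ge\int_{t_n}^{t_{n+1}}\langle Z,\gamma'\rangle\,dt.\tag{7}$$

On $[t_n,v_n)$ we have $\langle u_\beta,Z\rangle\ge0$ for $\beta\in[\beta_1,\beta_2]$. Hence
$$|p+Z|^2-|p|^2\le2\langle p_1,Z\rangle+|Z|^2=\varepsilon\bigl[2c_1(m_1-m)+\varepsilon(1+m^2)\bigr].$$
The bracket decreases in $m$. At $m=m_1+0.53\varepsilon\le0.202$ it equals $\varepsilon(1+m^2-1.06c_1)\le0$.

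On $(v',t_{n+1}]$ we have $m\le0.3$, so
$$|p+Z|^2-|p|^2=\varepsilon^2(1+m^2-2.48\kappa c_0)\le0 .$$
On both intervals $|p+Z|\le w$, which gives $e\ge\langle Z,\gamma'\rangle$.

On $[v_n,v']$ the net horizontal displacement is zero. The integral of $e$ there is therefore at least $\kappa(1-s_0)(v'-v_n)$, and $\kappa(1-s_0)>0.35>|Z|$. This proves (7).

**Step 2: locating the records.** Let $a(\beta)$ be the first time in $[t_n,t_{n+1}]$ at which $\langle\gamma,u_{-\beta}\rangle=h_{t_{n+1}}(-\beta)$. It exists because $\gamma(t_n)$ is both leftmost and highest on $\gamma([0,t_n])$. Since $y$ is nondecreasing, $a(\beta)$ is nonincreasing for $\beta>0$, and $a(\pi/2)=t_n$.

Let $\beta^*$ be the least $\beta\in[\beta_1,\pi/2]$ with $a(\beta)\le v'$; this is a closed condition. We construct points $A_\beta$ such that
$$b_{n+1}(\beta)/C\le\bigl\langle(1-\lambda)A_\beta+\lambda B_{n+1}(\beta),\,u_{-\beta}\bigr\rangle\qquad(\beta_1\le\beta\le\beta_2).\tag{8}$$
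For $\beta\ge\beta^*$, take $A_\beta=\gamma(a(\beta))$ and use (5).

Suppose $\beta^*>\beta_1$. By compactness, the value $h^*=h_{t_{n+1}}(-\beta^*)$ is attained both at $A^*=\gamma(a(\beta^*))$ and at some $Q=\gamma(t_Q)$ with $t_Q\in[v',t_{n+1}]$. Since $Q$ is at least as high as $A^*$, we have $L:=Q_x-A^*_x\ge0$. Let $\theta\in[0,1]$ be least such that
$$(1-\lambda_0)(1-\theta)L\le1.02\,Q_x+\tfrac{11}{150}x_n .\tag{9}$$
For $\beta<\beta^*$, take $A_\beta=(1-\theta)A^*+\theta Q$.

To check (8), put $W=(1-\lambda)A_\beta+\lambda Q$. By (9) and (4),
$$-W_x\le0.02\bigl(Q_x+\tfrac{11}3x_n\bigr)\le0.02\,t_{n+1}.$$
Also $|W|\ge\langle W,u_{-\beta^*}\rangle=h^*\ge t_{n+1}/C$. Write $W=|W|u_{-\varphi}$. Then $\sin\varphi\le0.02C<\sin\beta$, so $\varphi<\beta<\beta^*$. Therefore
$$\langle W,u_{-\beta}\rangle\ge h^*\ge b_{n+1}(\beta^*)/C\ge b_{n+1}(\beta)/C .$$
Since $\langle Q,u_{-\beta}\rangle\le\langle B_{n+1}(\beta),u_{-\beta}\rangle$, this gives (8).

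**Step 3: the gain as a vector field.** Integrating (8) yields
$$\kappa(D_{n+1}-E_xx_n-E_yy_n)\le\kappa C\int(1-\lambda)\langle A_\beta-\gamma(t_n),u_{-\beta}\rangle\,d\mu=\int_{t_n}^{t_{n+1}}\langle Z,\gamma'\rangle\,dt .$$
Here $Z(t)=\kappa C\int\phi(t,\beta)(1-\lambda)u_{-\beta}\,d\mu$, where
$$\phi(t,\beta)=\begin{cases}\mathbf 1_{t<a(\beta)},&\beta\ge\beta^*,\\ \mathbf 1_{t<a(\beta^*)}+\theta\,\mathbf 1_{a(\beta^*)\le t<t_Q},&\beta<\beta^*.\end{cases}$$
By (C2), $Z=\varepsilon(-m,1)$ with $0\le\varepsilon\le\Delta$ and $\tan\beta_1\le m\le0.25$. If $\beta^*=\beta_1$ or $\theta=0$, then $Z$ vanishes after $v'$. It is then admissible by (C5), and (7) finishes the proof.

**Step 4: the case $\theta>0$.** On $[a(\beta^*),t_Q)$ the field $Z=\varepsilon(-m,1)$ is constant, with $\varepsilon\le\theta\Delta$. On this interval, replace $m$ by $m'=m_1+0.53\varepsilon$ before $v'$, and by $m''=m_0+1.24\varepsilon$ after $v'$. The new field $\tilde Z$ is admissible. With $\zeta=(Q_x-x_{n-1})/L\ge0$,
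$$\int\langle\tilde Z-Z,\gamma'\rangle\,dt=\varepsilon L\bigl[m-(1-\zeta)m'-\zeta m''\bigr].$$
It remains to show that the bracket is nonnegative.

Equality holds in (9). Also $(1-\zeta)L=x_{n-1}-A^*_x\le x_{n-1}+x_n$, and (4) gives
$$1.02x_{n-1}+\tfrac{11}{150}x_n\ge0.369(x_{n-1}+x_n).$$
Hence $(1-\lambda_0)(1-\theta)\ge1.02\zeta+0.369(1-\zeta)$. This implies $\zeta+\theta\le\zeta_0<0.53$. By (C4) and (C5),
$$\begin{aligned}(1-\zeta)m'+\zeta m''&=m_1+\zeta(m_0-m_1)+\varepsilon(0.53+0.71\zeta)\\&\le m_1+(\zeta+\theta)(m_0-m_1)\le\tan\beta_1\le m.\qquad∎\end{aligned}$$

### 4.5 Proof of Proposition 7

By (6), Lemma 8, (C3) and (3),
$$\kappa\Phi_{n+1}\le\Phi_n-\delta x_{n-1}\le\Phi_n-\delta'|\Phi_n|$$
for all large $n$. Here $\delta=(w_2-\kappa)(C-C')>0$, and $\delta'\in(0,1)$ is a constant.

If $\Phi_n<0$ for some large $n$, then from there on $|\Phi_n|$ grows by a factor of at least $q(1+\delta')$ per step. Since $|\Phi_n|=O(x_{n-1})$, this gives $\limsup x_n^{1/n}>q$.

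Otherwise $\delta x_{n-1}\le\Phi_n=O\bigl(q^n(1-\delta')^n\bigr)$, which gives $\limsup x_n^{1/n}<q$. Both cases contradict the choice of $q$. ∎

## 5. Explicit certificates

**Lemma 9.** For every $q\in[11/6,11/5]$ there is a $(q,C)$-certificate with $C\ge9.11473$. If $q\notin I$, there is one with $C\ge9.11506$.

*Proof.* Use the single angle $\beta$ with $\sec\beta-\tan\beta=0.81$, so that $\sigma=\tan\beta=0.21228395\ldots$. Put $\delta=\max(1.99-q,0)\le0.157$ and
$$p_0=(0.976393,\ 0.216),\qquad p_1=(0.986954-0.0053\delta-0.016\delta^2,\ 0.161).$$
Both have norm at most 1, and $\Delta=0.055$. Let $N=s_1-\kappa s_0$. Give $\mu$ mass $(N+q\Delta)\sec\beta/C$, and set $\lambda=N/(N+q\Delta)$.

Then $p_2=(c_1-\sigma N,\kappa s_0)$ and $E=q\Delta(\sigma,1)$. Conditions (C2) and (C4) hold by inspection. Condition (C5) holds with $\lambda_0=0.29$, because $\lambda>0.299$ and $m_1+0.53(m_0-m_1)<0.195$.

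*Condition (C1) for $C\ge9.1147$.* Since $w_2$ increases with $C$, take $C=9.1147$. Clearly $w_2>\kappa$. We need
$$c_1\le\Psi(q):=\sigma N+R,\qquad R=\sqrt{w_2^2-\kappa^2s_0^2}\in[0.97,1].$$
Direct evaluation gives $\Psi(1.99)=0.986958\ldots$ and $\Psi'(1.99)=0.00528\ldots$. For $q\ge1.99$,
$$\Psi'\ge\kappa^2(\sigma s_0+\kappa s_0^2-0.114s_0)-0.114\Delta>0 .$$
For $q\le1.99$, write $s_2=\kappa s_0$ and use $w_2''>0$ together with
$$R''=\frac{w_2w_2''-s_2s_2''}{R}-\frac{(w_2s_2'-s_2w_2')^2}{R^3}.$$
This gives $\Psi''\ge-2\sigma s_0\kappa^3-3.2s_0^2\kappa^4>-0.032$. Taylor's theorem now yields $c_1\le\Psi(q)$.

*Condition (C3).* After division by $1-\kappa$, it reads
$$C\le\Lambda(q):=(q+1)c_0+\frac{q(q+1)}{q-1}c_1+0.81\bigl((q+1)s_0-qs_1\bigr).$$
For $q\ge1.99$,
$$\Lambda(q)=5.133158+2.007897(q-1)+\frac{1.973908}{q-1}.$$
This exceeds $9.1148$ by the AM–GM inequality, and exceeds $9.11518$ for $q\ge2.005$.

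For $q=1.99-\delta$, use
$$\frac{q(q+1)}{q-1}\le6.011+1.5\delta,\qquad \frac1{q-1}\ge\frac1{0.99}+\frac{\delta}{0.99^2}+\frac{\delta^2}{0.99^3}.$$
We get $\Lambda(q)\ge9.11482-0.026\delta+1.92\delta^2$. This always exceeds $9.11473$, and exceeds $9.11506$ for $\delta\ge0.02$.

Take $C=\min(\Lambda(q),9.12)$. ∎

## 6. The optimal zigzag

We now construct zigzags and certificates with exactly the same value of $C$.

### 6.1 The system that defines $c^*$

Let $q\in I$, $\kappa=1/q$ and $j=1/(q-1)$. The unknowns $(C,G,M,\rho,k)$ range over the box
$$\mathcal B=[9.105,9.125]\times[0.515,0.5175]\times[0.671,0.68]\times[0.731,0.743]\times[0.832,0.843].$$
They encode the shape of a leg. Put $\chi=C/(q+1)$, $S=\sqrt{(G+\rho M)/k}$, and
$$g=\frac G\chi,\qquad \eta=g\,\frac{q+1}{q-1},\qquad m_0=\frac M\chi,\qquad m_1=\rho m_0,\qquad \sigma=\frac S\chi-m_1 .$$
For $i=0,1$, let $\alpha_i=\arctan m_i$ and $p_i=(c_i,s_i)=(\cos\alpha_i,\sin\alpha_i)$. Let $\beta_1=\arctan\sigma$ and $N=s_1-\kappa s_0$. Define $A,P,P',H,f,\omega$ as in Section 3.

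For $0\le r\le N$, solve
$$\frac{dp}{dr}=-(\tan\beta,1),\qquad \frac{d\beta}{dr}=\frac{\cos\psi}{(2-K)\,w\cos\beta},\qquad p(0)=p_1,\quad\beta(0)=\beta_1,\tag{10}$$
where $p=w(\cos a,\sin a)$, $\psi=a+\beta$ and $K=\tan(\beta+\omega)\tan\psi$. It follows that
$$\frac{dw}{dr}=-\frac{\sin\psi}{\cos\beta},\qquad \frac{da}{d\beta}=K-2,\qquad\frac{d\psi}{d\beta}=K-1.\tag{11}$$
Let $p(N)=(c_2,s_2)$, $\beta(N)=\beta_2$ and $\rho_2=c_0/c_2$. The final slope is $m_2=s_2/c_2=\kappa\rho_2m_0$.

Draw a curve from $P$ in three pieces:

1. a segment of slope $m_1$ and horizontal length $(q+1)(1-kS)$;
2. the arc $d\gamma=Cf(\beta)(\cos a,\sin a)\,d\beta$, for $\beta_1\le\beta\le\beta_2$;
3. a segment of slope $m_2$, ending at a point $V$ with abscissa 1.

Let $(q+1)\ell$ be its length. Let $\bar\xi$ be the mean of $\xi=(x+q)/(q+1)$ over the arc, taken with respect to the slope $\tan a\in[m_2,m_1]$. Put
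$$\Theta=\frac CN\int_0^N\sin\psi\,dr,\qquad \nu=\frac{\sec\alpha_1\sec\beta_1}{S}.$$
The system is
$$k=\cos^3\beta_1\,\cos\alpha_1\,(1-\eta\sigma),\tag{E1}$$
$$G=\frac{(\sec\alpha_0+j\ell)\sec\beta_1-(1-\nu)\chi\sigma}{1+\nu+2j},\tag{E2}$$
$$C=(q+1)(\sec\alpha_0+qj\ell),\tag{E3}$$
$$M=\frac{G}{1-\kappa+\kappa\bar\xi\rho+\kappa^2(1-\bar\xi)\rho_2},\tag{E4}$$
$$\rho=\frac{c_0}{c_1}\Bigl(\kappa+\frac{q-1}{q-1+\Theta}\Bigr).\tag{E5}$$

**Definition.** $c^*$ is the least $C$ among the solutions of (E1)–(E5) in $I\times\mathcal B$.

### 6.2 Existence

**Lemma 10.** The system has a solution in $\mathcal B$ for every $q\in I$, and the minimum defining $c^*$ is attained.

*Proof.* We show that the right-hand sides define a continuous map of $\mathcal B$ into itself. The following bounds hold on $I\times\mathcal B$, by monotonicity in each argument.

| Quantity | Range |
|---|---|
| $\chi$ | $[3.029,\ 3.073]$ |
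| $\rho M$ | $[0.4905,\ 0.5053]$ |
| $S$ | $[1.092,\ 1.109]$ |
| $\chi\sigma=\sqrt{(G+\rho M)/k}-\rho M$ | $[0.5948,\ 0.6102]$ |
| $m_0$ | $[0.2183,\ 0.2245]$ |
| $m_1$ | $[0.1596,\ 0.1669]$ |
| $\sigma$ | $[0.1935,\ 0.2015]$ |
| $\eta=G(q+1)^2/((q-1)C)$ | $[0.507,\ 0.517]$ |
| $\nu$ | $[0.930,\ 0.948]$ |
| $c_0/c_1=\sqrt{(1+\rho^2m_0^2)/(1+m_0^2)}$ | $[0.9887,\ 0.9898]$ |
| $N=s_0(\rho c_1/c_0-\kappa)$ | $[0.049,\ 0.056]$ |
| $1-kS=1-\sqrt{k(G+\rho M)}$ | $[0.0714,\ 0.0854]$ |
| $\sin\psi(0)$, where $\tan\psi(0)=S/(\chi(1-\sigma m_1))$ | $[0.344,\ 0.3545]$ |

Follow (10) for as long as $K\in[0.25,0.34]$, $\beta\in[0.19,0.24]$ and $\psi\in[0.3,0.4]$. During this time $\beta$ increases, while $a$ and $\psi$ decrease. Also $\tan a\ge\kappa s_0/c_1>0.107$, so $a$ falls by less than $0.06$. By (11),
$$\beta\in[0.191,0.235],\qquad\psi\in[0.325,0.363],$$
and hence $K\in[0.26,0.33]$. These ranges lie strictly inside the assumed ones. So the solution exists on all of $[0,N]$, obeys these bounds, and depends continuously on the parameters.

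We then obtain the following bounds, in order.

| Quantity | Range |
|---|---|
| $c_2=c_1-\int_0^N\tan\beta\,dr$ | $[0.9728,\ 0.9782]$ |
| $\rho_2$ | $[0.997,\ 1.005]$ |
| $m_2=\rho_2M(1+\kappa)/C$ | $[0.1098,\ 0.1132]$ |
| $m_1-m_2=m_0(\rho-\kappa\rho_2)$ | $[0.0482,\ 0.0552]$ |
| $f=\cos\beta-\eta\sin\beta$ | $[0.852,\ 0.886]$ |
| $-d\xi/d(\tan a)=\chi f\cos^3a/(2-K)$ | $[1.41,\ 1.62]$ |
| $\bar\xi$ | $[0.105,\ 0.131]$ |
| $\ell=\sqrt{1+m_2^2}+\int_{m_2}^{m_1}\xi\sin a\;d(\tan a)$ | $[1.0065,\ 1.0076]$ |
| $-d(\sin\psi)/dr=(1-K)\cos^2\psi/((2-K)w\cos\beta)$ | $[0.35,\ 0.41]$ |
| $\Theta$ | $[3.025,\ 3.16]$ |

Each mean, $\bar\xi$ or $\Theta/C$, is bounded by the initial value plus half the interval length times a bound on the derivative. We also have $\xi<0.18$ on the arc. So the arc lies in $x<0$, and the third piece is well defined.

The denominator in (E4) is quadratic in $\kappa$ and increasing in its other variables. It lies in $[0.7611,0.7671]$. For (E3), use $(q+1)(1+qj)=9+2(q-2)^2/(q-1)$. Substitution gives the following.

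| Equation | Range of the right-hand side |
|---|---|
| (E1) | $[0.8323,\ 0.8429]$ |
| (E2) | $[0.5151,\ 0.5174]$ |
| (E3) | $[9.108,\ 9.123]$ |
| (E4) | $[0.6713,\ 0.67995]$ |
| (E5) | $[0.7316,\ 0.7428]$ |

Thus $\mathcal B$ is mapped into itself, and Brouwer's theorem gives a solution for each $q$. The set of solutions in $I\times\mathcal B$ is compact, so the minimum is attained. ∎

### 6.3 Every solution gives matching bounds

**Lemma 11.** Every solution yields both a $C$-good zigzag and a $(q,C)$-certificate.

*Proof.* **The zigzag.** The mean slope from $P$ to $V$ is $\bar m=m_2+\bar\xi(m_1-m_2)$. Equation (E4) says that $\bar m+(q-1)m_0=qg$, which means that $VP'$ has slope $m_0$. So the curve followed by $VP'$ is a leg, with
$$\tau=(q+1)(\sec\alpha_0+j\ell).$$
Equation (E3) says that $V$ is reached at time $C$. Thus $F(\pi/2)=0$.

Since $kS(\sigma+m_1)=g+m_1$, the arc starts on the line through $A$ with normal $u_{\beta_1}$. We claim that the whole arc is given by
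$$\beta\mapsto A+Cf(\beta)\sin\psi\,(-\cos\beta,\sin\beta).$$
By (E1), this curve has the correct starting point. By (11) and $f'=-f\tan(\beta+\omega)$, its derivative is $Cf(\beta)(\cos a,\sin a)$, which proves the claim. Hence the point of the arc with parameter $\beta$ is $\gamma(b(\beta))$.

Since $1-kS=(\chi\sigma-G)/S$, equation (E2) says that the arc starts at time $CH(\beta_1)$. Along the arc $dt=C\,dH$, so $F=0$ on $[\beta_1,\beta_2]$.

The adjoining segments are tangent to the arc, so $F'=0$ at both of its ends. At those points $f(\beta)\sin^2(\beta+a)$, with $a$ held fixed, is increasing in $\beta$ because $K<2$. So each end is a local minimum of the function $F$ belonging to the adjoining segment. By (S) and $F(\pi/2)=0$, we have $F\ge0$ throughout. By Lemma 4, the zigzag is $C$-good.

**The certificate.** On $[\beta_1,\beta_2]$ put
$$d\mu=\frac{\sin\psi}{\cos\beta}\,dr,\qquad \lambda=\frac1{C\sin\psi}.$$
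By (10) and (11), the quantities $p(U)$ and $w(U)$ are the $p$ and $w$ of the differential equation. So (C1) holds, and $s_2=\kappa s_0$. Moreover $E_y=(\Theta-1)N$, which equals $q\Delta$ by (E5). This proves (C2).

The ratio $\Delta/(m_0-m_1)$ is the mean of the concave function $(1+m^2)^{-3/2}$ over $[m_1,m_0]$. It is at most the value at the midpoint, which is below $0.95$. Condition (C4) now follows from the tables and $m_0-m_1=m_0(1-\rho)$.

For (C5), take $\lambda_0=0.304$, noting that $\lambda\ge1/(9.125\cdot0.3545)>0.309$. Both $\zeta_0$ and $0.53\cdot0.95$ are below $0.505$, and
$$\chi\bigl(m_1+0.505(m_0-m_1)\bigr)\le0.495\cdot0.5053+0.505\cdot0.68<0.5936<\chi\sigma .$$

Finally, apply the algebraic identity (6) to the zigzag itself, with $x_{n-1}=1$, $t_n=\tau$, $v_n=C$ and $b_n=b$. On the zigzag $p(t)=w(t)\gamma'(t)$, so $\Omega_n=0$. Since $b=CH$ on the arc, $D_n=\langle A,E\rangle$. Self-similarity then gives
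$$D_{n+1}=E_xx_n+E_yy_n,\qquad \Phi_{n+1}=q\Phi_n .$$
So the last bracket in (6) vanishes. This is (C3), with equality. ∎

## 7. Proof of Theorem 1

Let $\hat c$ be the infimum of all $C$ for which an eventually $C$-good path exists. Lemmas 5, 10 and 11 give $\hat c\le\min(9.11505,\,c^*)$.

Consider any eventually $C'$-good path with $C'<9.11506$, and take $q$ from Proposition 7. By Lemma 9, $C'\ge9.11473$ and $q\in I$. By Lemmas 10 and 11, there is a $(q,C)$-certificate with $C\ge c^*$. Hence $C'\ge c^*$. Therefore
$$\hat c=c^*\in[9.11473,\ 9.11505],$$
which proves part 4.

Part 2 follows from Lemma 3. A solution with $C=c^*$ yields a $c^*$-good zigzag, so Lemma 6 gives part 1. The same zigzag is $c^*$-competitive for ray search, and Lemma 3 gives the matching lower bound. This proves part 3. ∎
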